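\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp asymptotics for sup-norms in real weight]{Sharp uniform asymptotics for sup-norms of holomorphic forms of real weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{f_j\}$ be an orthonormal basis of cusp forms of real weight $k$ with an arbitrary unitary multiplier system. For every $k>2$ and every finite index subgroup of $\SL(\BZ)$ we prove an asymptotic formula for $\sup_z\sum_j y^k|f_j(z)|^2$. The error term is exponentially small in $k$, independent of the group and the multiplier, and best possible. For an arbitrary lattice in $\SL(\BR)$ we prove an asymptotic formula and sharp two-sided bounds, again with absolute constants. For $0<k\le2$ we find the optimal upper bound and show that there is no corresponding lower bound.
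\end{abstract}
\maketitle

\section{Introduction}

The sup-norm problem for holomorphic cusp forms can be posed for Hecke eigenforms, as in the work of Xia \cite{Xia}, or for a whole space of forms. This paper concerns the second version. Let $\Gamma\ni-I$ be a lattice in $\SL(\BR)$, let $\nu$ be an automorphy factor of real weight $k>0$, and let $\{f_j\}$ be an orthonormal basis of the space $S=S(\Gamma,k,\nu)$ of cusp forms. The quantity\footnote{Our Petersson product is the plain integral over $\Gamma\backslash\BH$. In the normalisation of \cite{Ste}, $M$ has to be multiplied by $[\SL(\BZ):\Gamma]$.}
$$
M=M(\Gamma,k,\nu)=\sup_{z\in\BH}\sum_j y^k|f_j(z)|^2
$$
is the best constant in the inequality $y^k|f(z)|^2\le M\langle f,f\rangle$ on $S$.

For even weight and trivial multiplier, Rudnick \cite{Rud} bounded the sum on compact sets, Jorgenson--Kramer \cite{JK} treated $k=2$, and Friedman--Jorgenson--Kramer \cite{FJK1,FJK2} proved $M=O(k^{3/2})$ uniformly over the finite index subgroups of a fixed lattice. In the same setting, and in the presence of cusps, Auvray--Ma--Marinescu \cite{AMM} found the leading term with an error $O(k)$. In weight $4$ the effect of short geodesics was studied by Wolpert \cite{Wol} and Bridgeman--Wu \cite{BW}. Sun \cite{Sun} located the maximum in large weight on certain surfaces without cusps. Upper bounds in real weight for a given lattice can be found in \cite{AKP}.

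The work closest to ours is that of Steiner \cite{Ste}, on real weight and finite index subgroups of $\SL(\BZ)$. At a cusp $\tau$, rescaled to have width one, let $\eta_\tau\in(0,1]$ be the least positive Fourier exponent allowed by $\nu$, and put $\eta=\min_\tau\eta_\tau$. For large $k$ he proved
$$
M\ll_\varepsilon\Bigl(1+k^{-1+\varepsilon}\max_\tau n_\tau\Bigr)\frac{k^{3/2}}{\eta},
$$
where the $n_\tau$ are the widths of the cusps. He also showed that $M\asymp k^{3/2}/\eta$ if $[\SL(\BZ):\Gamma]\ll k^{1-\delta}$ \cite[Theorems 2 and 3]{Ste}. Our first theorem removes the condition on the index and replaces the order of magnitude by an asymptotic formula. Put
$$
c_k=\frac{k^ke^{-k}}{4\pi\,\Gamma(k-1)},
$$
so that $c_k\asymp k^{3/2}$ for $k\ge2$. \emph{From now on all implied constants are absolute.}

\begin{thm}\label{thm:1}
Let $\Gamma$ have finite index in $\SL(\BZ)$ and let $\nu$ have weight $k>2$. Then
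$$
M=\frac{c_k}{\eta}+O\left(\frac{k^{5/2}}{k-2}\left(\frac2e\right)^{k}\right).
$$
\end{thm}

In bounded weight the error term may exceed the main term, and $S$ may be zero. The next result shows that for fixed $k>2$ the vanishing of $S$ is the only obstruction to a lower bound of the expected size.

\begin{thm}\label{thm:2}
Let $\Gamma$ be any lattice, let $k>2$, and suppose that $S\neq0$. Then $M\ge(k-2)/(8\pi)$. If $\Gamma$ has cusps, then
$$
M\ge\frac{k-2}{8\pi\eta}.
$$
\end{thm}

\begin{cor}\label{cor:1}
If $\Gamma$ has finite index in $\SL(\BZ)$, $k>2$ and $S\ne0$, then
$$
\min(1,k-2)\,\frac{k^{3/2}}{\eta}\ll M\ll\frac{k^{3/2}}{\eta}.
$$
\end{cor}

For a general lattice, short geodesics and elliptic points of large order compete with the cusps. Definition \ref{def:eta} introduces an explicit number $\eta^*$ which accounts for all three. For $k\ge2$ it is, up to absolute constants, the least of the following numbers:
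\begin{itemize}
\item $\eta_\tau$ for a cusp $\tau$;
\item $\theta+k\ell$ for a primitive closed geodesic of length $\ell$, where $\theta$ is the least absolute value of a Fourier exponent along it allowed by $\nu$;
\item $\sqrt{(n+1)(n+k)}/m$ for an elliptic point of order $m$, where $n$ is the order of vanishing forced by $\nu$.
\end{itemize}

\begin{thm}\label{thm:3}
Let $\Gamma$ be any lattice and let $\nu$ have weight $k>2$. Then
$$
M=\frac{c_k}{\eta^*}+O\left(k+\frac1{k-2}\right).
$$
If $S\neq0$, then
$$
\min(1,k-2)^2\left(k+\frac{k^{3/2}}{\eta^*}\right)\ll M\ll k+\frac{k^{3/2}}{\eta^*}.
$$
\end{thm}

Unlike those in \cite{FJK1,FJK2,AMM}, these constants do not depend on an ambient lattice. To treat the remaining weights, put
$$
\psi_k(t)=t\left(1+\int_t^1r^{k-2}\,dr\right)\quad(0<t\le1),\qquad \psi_k(t)=1\quad(t\ge1).
$$
For fixed $k$ and $t\to0$ this has order $t$ if $k>1$, order $t\log(1/t)$ if $k=1$, and order $t^k$ if $k<1$.

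\begin{thm}\label{thm:4}
Let $0<k\le2$. For every lattice we have $M\ll1/\psi_k(\eta^*)$. For finite index subgroups of $\SL(\BZ)$ we have $M\ll1/\psi_k(\eta)$.
\end{thm}

The examples at the end of the paper show that these results are sharp in the following sense. The error terms in Theorems \ref{thm:1} and \ref{thm:3} are attained both as $k\to2$ and as $k\to\infty$. The factors $k-2$ in Corollary \ref{cor:1} and $(k-2)^2$ in Theorem \ref{thm:3} are attained. Theorem \ref{thm:4} is attained for every $k\le2$ and every $\eta\le k/8$. Finally, for each $k\le2$ there are subgroups of $\SL(\BZ)$ with $S\ne0$, $\eta=k/2$ and $M$ arbitrarily small. Thus $k>2$ is the exact range in which $M$ has order $1/\eta$ uniformly in the group.

The upper bounds come from expanding an extremal form about the cyclic subgroup which moves its maximum least; one term of the expansion dominates. The matching lower bounds use H\"ormander's estimate \cite{Hor} in the manner of Tian's peak sections \cite{Tia}. Comparison with a model cusp or collar also underlies \cite{AMM,Wol,BW,Sun}. Theorem \ref{thm:2} needs a global argument, and we integrate over the level sets of a harmonic Maass form. This was suggested by the use of sublevel sets of Green functions by B{\l}ocki \cite{Blo} and Berndtsson--Lempert \cite{BL}.

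\section{Notation and Preliminaries}

We write $z=x+iy$, $e(z)=e^{2\pi iz}$, $dA=y^{-2}dx\,dy$, $j(\gamma,z)=cz+d$ and $X=\Gamma\backslash\BH$. When we count elements of $\Gamma$ or speak of its cyclic subgroups, we mean those of its image in $\PSL(\BR)$.

\begin{defn}
An automorphy factor of weight $k$ is a function $\nu:\Gamma\times\BH\to\BC$, holomorphic in $z$, with $|\nu|=|j|^k$, $\nu(-\gamma,z)=\nu(\gamma,z)$ and $\nu(\gamma\gamma',z)=\nu(\gamma,\gamma'z)\nu(\gamma',z)$. A function $f$ is $\nu$-automorphic if $f(\gamma z)=\nu(\gamma,z)f(z)$ for all $\gamma\in\Gamma$. It lies in $S$ if moreover it is holomorphic and $y^{k/2}|f|$ tends to $0$ at every cusp.
\end{defn}

We put $\langle f,g\rangle=\int_Xy^kf\bar g\,dA$, $\|f\|_2^2=\langle f,f\rangle$ and $\|f\|_\infty=\sup y^{k/2}|f|$. If $S\ne0$, the Cauchy--Schwarz inequality and integration over $X$ give
\begin{equation}\label{eq:M}
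M=\max_{0\ne f\in S}\frac{\|f\|_\infty^2}{\|f\|_2^2},\qquad M\ge\frac{\dim S}{\vol X}.
\end{equation}
Conjugating $\Gamma$ and $\nu$ in $\SL(\BR)$ does not change $M$.

We shall treat Petersson's parabolic, hyperbolic and elliptic expansions \cite{Pet} together. Let $C$ be a maximal cyclic subgroup of $\Gamma$, of order $|C|\le\infty$. Let $\ell=0$ if $C$ is parabolic, let $\ell$ be the translation length if $C$ is hyperbolic, and let $\ell=2\pi/m$ if $C$ is elliptic of order $m$. After a conjugation, $C$ is generated by $\zeta\mapsto\zeta+1$ in the coordinate $\zeta$ below, and the metric is $|d\zeta|/Y(s)$, where $s=\Im\zeta$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
C&\text{coordinate}&\text{range of }s&Y(s)&\sigma\\\hline
\text{parabolic}&z=\zeta&(0,\infty)&s&0\\
\text{hyperbolic}&z=e^{\ell\zeta}&(0,\pi/\ell)&\sin(\ell s)/\ell&\ell^2\\
\text{elliptic}&\frac{z-i}{z+i}=e^{i\ell\zeta}&(0,\infty)&\sinh(\ell s)/\ell&-\ell^2
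\end{array}
$$
At an elliptic fixed point we put $Y=\infty$. In every case $\xi=Y'/Y$ satisfies
\begin{equation}\label{eq:xi}
-\xi'=Y^{-2}=\xi^2+\sigma,\qquad|\xi|\le Y^{-1}+2\pi/|C|.
\end{equation}
Integrals of functions $u$ of $s$ are taken over $C\backslash\BH$, so that $\int u\,dA=\int uY^{-2}ds=\int u\,|d\xi|$.

Let $f\in S$ and $g(\zeta)=f(z)(dz/d\zeta)^{k/2}$. Then $y^k|f|^2=Y^k|g|^2$. A holomorphic function of modulus one is constant, so $g(\zeta+1)=e(\kappa)g(\zeta)$ with $\kappa\in\BR$ depending only on $C$ and $\nu$. Hence $g$ is a series in the functions $e(\lambda\zeta)$ with $\lambda\in\kappa+\BZ$. There are three restrictions on $\lambda$.
\begin{enumerate}
\item If $C$ is parabolic, then $\lambda>0$.
\item If $C$ is elliptic, then $\lambda=(n+k/2)/m$ with an integer $n\ge0$, by the Taylor expansion at the fixed point.
\item Call $C$ \emph{dihedral} if it is hyperbolic and an involution in $\Gamma$ reverses its axis. We may take the involution to be $z\mapsto-1/z$. Then $g(i\pi/\ell-\zeta)=\omega g(\zeta)$ with $\omega$ determined by $\nu$. All elements reversing the axis are involutions, so the cocycle relation gives $\omega=\pm1$ and $2\kappa\in\BZ$. If $\omega=-1$, then $\lambda\ne0$.
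\end{enumerate}
We call $\lambda\in\kappa+\BZ$ \emph{admissible} if it obeys these restrictions. We put $q=q(C,\lambda)=2$ if $C$ is dihedral and $\lambda=0$, and $q=1$ otherwise. For admissible $\lambda$ let $e_\lambda$ be the positive multiple of $e(\lambda\zeta)$ for which
$$
u_\lambda(s)=Y(s)^k|e_\lambda(\zeta)|^2
$$
has supremum $1$, and write $g=\sum_\lambda a_\lambda e_\lambda$. In the dihedral case $e_{-\lambda}(\zeta)=e_\lambda(i\pi/\ell-\zeta)$ and $a_{-\lambda}=\omega a_\lambda$.

\begin{defn}\label{def:eta}
Let $E(w)=\Gamma(w)e^ww^{-w}$. For admissible $\lambda$ put, with $0^0=1$,
$$
\eta(C,\lambda)=\begin{cases}
\lambda,&C\text{ parabolic},\\[1mm]
\dfrac{\ell}{q}\left|E\left(\dfrac k2+\dfrac{2\pi i\lambda}{\ell}\right)\right|^{-2},&C\text{ hyperbolic},\\[4mm]
\dfrac{n!\,e^n}{m\,n^nE(n+k)},&C\text{ elliptic},\ \lambda=\dfrac{n+k/2}{m}.
\end{cases}
$$
We define $\eta^*$ as the minimum of $\eta(C,\lambda)$ over all $C$ and all admissible $\lambda$.
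\end{defn}

Stirling's formula shows that the minimum exists and gives the orders of magnitude stated in the introduction. It also gives
\begin{equation}\label{eq:etasmall}
\eta(C,\lambda)\ll|\lambda|+\ell\qquad(0<k\le2).
\end{equation}

The Margulis lemma \cite[Chapter D]{BP} provides an absolute constant $Y_*\ge1$ with the following property: in any Fuchsian group, the elements which move a given point by at most $1/Y_*$ generate a cyclic or an infinite dihedral group. Let $\Gamma_C$ be the normaliser of $C$ in $\Gamma$. It contains $C$ with index $2$ if $C$ is dihedral, and equals $C$ otherwise.

\begin{lem}\label{lem:collar}
Let $|C|>2$ and $\mathcal T=\{Y>Y_*\}\subset\BH$. Then $\gamma\mathcal T\cap\mathcal T=\emptyset$ for $\gamma\in\Gamma\smallsetminus\Gamma_C$. For $f\in S$ we have
$$
|a_\lambda|\le\|f\|_\infty,\qquad|a_\lambda|^2\int_{Y>Y_*}u_\lambda\,dA\le q\|f\|_2^2.
$$
If $C$ is not dihedral, then even $\sum_\lambda|a_\lambda|^2\int_{Y>Y_*}u_\lambda\,dA\le\|f\|_2^2$.
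\end{lem}

\begin{proof}
The generator $\zeta\mapsto\zeta+1$ moves a point by at most $1/Y$. If $\gamma\mathcal T$ meets $\mathcal T$, then $C$ and $\gamma C\gamma^{-1}$ therefore lie in a cyclic or infinite dihedral group. Since $|C|>2$, they lie in a common cyclic group, and they are equal by maximality. Thus $\Gamma_C\backslash\mathcal T$ embeds in $X$.

By Parseval's identity the mean of $y^k|f|^2$ on the curve $\Im\zeta=s$ is $\sum_\lambda|a_\lambda|^2u_\lambda(s)$. The inequalities follow, because in the dihedral case $\lambda$ and $-\lambda$ contribute equally to the integral.
\end{proof}

For $k\ge2$ we put
$$
I_\lambda=\int u_\lambda\,dA,\qquad I'_\lambda=\int_{Y\le2Y_*}u_\lambda\,dA.
$$

\begin{lem}\label{lem:I}
We have $q/I_\lambda=c_k/\eta(C,\lambda)$.
\end{lem}

\begin{proof}
If $C$ is parabolic, then
\begin{equation}\label{eq:phi}
u_\lambda(s)=\phi(4\pi\lambda s/k)^k,\qquad\phi(t)=te^{1-t},
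\end{equation}
and the Gamma integral gives $I_\lambda=\lambda/c_k$.

If $C$ is elliptic, put $r=e^{-2\ell s}$. Then $u_\lambda$ is proportional to $r^n(1-r)^k$, whose supremum is $n^nk^k(n+k)^{-n-k}$. The measure is $4\pi m^{-1}(1-r)^{-2}dr$, and the Beta integral gives the claim.

If $C$ is hyperbolic, put $\theta=\ell s$, $t=2\pi\lambda/\ell$ and $w=k/2+it$. Then $u_\lambda$ is proportional to $e^{-2t\theta}\sin^k\theta$. This is largest at $\theta=\pi/2-\arg w$, where it equals $(k/2)^ke^{-\pi t}|w^w|^{-2}$. The measure is $\ell\sin^{-2}\theta\,d\theta$, and the claim follows from Cauchy's integral
$$
\int_0^\pi e^{-2t\theta}\sin^{k-2}\theta\,d\theta=\frac{\pi e^{-\pi t}\,\Gamma(k-1)}{2^{k-2}|\Gamma(w)|^2}.
$$
\end{proof}

\begin{lem}\label{lem:shape}
Let $k\ge2$, $\xi_\lambda=4\pi\lambda/k$ and $b=\sqrt{(\xi_\lambda^2+\sigma)/k}+|\xi_\lambda|/k$. Then $I_\lambda\asymp b$. There is an absolute constant $\delta_0>0$ such that $kI_\lambda\le\delta_0$ implies $|C|>2$, $I_\lambda'\ll ke^{-k}I_\lambda^2$ and
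\begin{equation}\label{eq:trunc}
q\left(\int_{Y>Y_*}u_\lambda\,dA\right)^{-1}=\frac{c_k}{\eta(C,\lambda)}+O(ke^{-k}).
\end{equation}
\end{lem}

\begin{proof}
In the hyperbolic case the reflection $s\mapsto\pi/\ell-s$ changes the sign of $\lambda$, so we may assume $\lambda\ge0$. Put $t=\xi-\xi_\lambda$ and $L^2=\xi_\lambda^2+\sigma\ge0$. The range of $t$ contains $(0,\infty)$, and \eqref{eq:xi} gives
$$
\frac{d\log u_\lambda}{dt}=-ktY^2,\qquad Y^{-2}=L^2+2\xi_\lambda t+t^2.
$$
Hence $u_\lambda=1$ at $t=0$. For $0\le t\le b$ we get
$$
-\log u_\lambda\le\min\left(\frac{kb^2}{2L^2},\frac{kb}{2\xi_\lambda}\right)\le2,
$$
because $b\le2L/\sqrt k$ or $b\le2\xi_\lambda/k$. Thus $I_\lambda\ge e^{-2}b$.

For $|t|\ge b$ we have $Y^{-2}\le kb^2+2kb|t|+t^2\le|t|(3kb+|t|)$. Integrating, and using $(1+\frac1{3k})^k<2$, we obtain
$$
u_\lambda\le2\left(1+\frac{|t|}{3kb}\right)^{-k}.
$$
This is trivially true for $|t|\le b$ as well. Hence $I_\lambda\le24b$.

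If $\delta_0$ is small and $kI_\lambda\le\delta_0$, then $12Y_*kb\le1/e$. This excludes $|C|=2$, for which $kb\ge\xi_\lambda\ge\pi$. Since $Y^{-1}\le kb+|t|$, the condition $Y\le2Y_*$ forces $|t|\ge1/(4Y_*)$. Therefore
$$
I'_\lambda\le24b\,(12Y_*kb)^{k-1}\ll ke^{-k}I_\lambda^2.
$$
In particular $I'_\lambda\le I_\lambda/2$ for small $\delta_0$, and \eqref{eq:trunc} follows from Lemma \ref{lem:I}.
\end{proof}

For $k>2$ we put $\epsilon=k-2$ and $\nu_-=\nu/j^2$. The raising operator
$$
Dv=y^{-\epsilon}\partial_z(y^\epsilon v)
$$
carries $\nu_-$-automorphic functions to $\nu$-automorphic ones. We need the following case of H\"ormander's estimate \cite{Hor}.

\begin{lem}\label{lem:hor}
If $k>2$ and $\varphi$ is smooth, $\nu$-automorphic and square integrable, then
$$
\min_{f\in S}\|\varphi-f\|_2^2\le\frac4{k-2}\int_Xy^{k+2}|\partial_{\bar z}\varphi|^2\,dA.
$$
\end{lem}

\begin{proof}
Let $v$ be smooth, $\nu_-$-automorphic and compactly supported modulo $\Gamma$. Integration by parts and the identity $D\partial_{\bar z}-\partial_{\bar z}D=\epsilon/(4y^2)$ give
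$$
\langle\varphi,Dv\rangle=-\int_Xy^k\,\partial_{\bar z}\varphi\;\bar v\,dA,\qquad
\|Dv\|_2^2\ge\frac\epsilon4\int_Xy^{k-2}|v|^2dA.
$$
By Weyl's lemma a square integrable function is orthogonal to all $Dv$ exactly when it is holomorphic, and since $k\ge1$ it is then a cusp form. So the $Dv$ are dense in $S^\perp$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proofs of Theorems}

We first show that every pair $(C,\lambda)$ produces a large form.

\begin{prop}\label{prop:lower}
Let $k>2$ and let $\lambda$ be admissible for $C$. Then
$$
M\ge\frac{c_k}{\eta(C,\lambda)}-O\left(k+\frac1{k-2}\right).
$$
If $kI_\lambda\le\delta_0$, the error term may be replaced by $O\bigl(k^2e^{-k}/(k-2)\bigr)$.
\end{prop}

\begin{proof}
If $kI_\lambda>\delta_0$, the main term is $O(k)$ by Lemma \ref{lem:I} and there is nothing to prove. Suppose $kI_\lambda\le\delta_0$, so that $|C|>2$.

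Let $h$ be the holomorphic function on $\BH$ which corresponds to $g=e_\lambda+\omega e_{-\lambda}$ if $C$ is dihedral and $\lambda\neq0$, and to $g=e_\lambda$ otherwise. It is $\nu$-automorphic under $\Gamma_C$. If $\chi$ is a bounded function of $Y$, and $f\in S$ or $f=h$, orthogonality gives
\begin{equation}\label{eq:unfold}
\int_{\Gamma_C\backslash\BH}\chi\,y^kf\bar h\,dA=\frac{a_\lambda(f)}q\int\chi u_\lambda\,dA.
\end{equation}
Fix a smooth $\chi$ with values in $[0,1]$ which is $0$ for $Y\le\frac32Y_*$ and $1$ for $Y\ge2Y_*$. Its hyperbolic gradient has length $Y^2|\xi\chi'(Y)|\ll1$ by \eqref{eq:xi}. By Lemma \ref{lem:collar}, $\chi h$ extends from $\mathcal T$ to a smooth $\nu$-automorphic function $\varphi$ which vanishes outside $\Gamma\mathcal T$.

Let $f$ be the orthogonal projection of $\varphi$ to $S$. From \eqref{eq:unfold} and Lemma \ref{lem:hor} we get
$$
\|f\|_2^2=\|\varphi\|_2^2-\|\varphi-f\|_2^2\ge\frac{I_\lambda}q-O\left(\frac{k}{k-2}I'_\lambda\right).
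$$
On the other hand, \eqref{eq:unfold} and Lemma \ref{lem:collar} give
$$
\|f\|_2^2=\langle f,\varphi\rangle\le\|f\|_\infty\frac{I_\lambda}q\le\sqrt M\,\|f\|_2\frac{I_\lambda}q.
$$
Hence $M\ge(q/I_\lambda)^2\|f\|_2^2$, and Lemmas \ref{lem:I} and \ref{lem:shape} complete the proof.
\end{proof}

Conversely, a large value of $M$ is always caused by a single pair $(C,\lambda)$. This holds in every weight.

\begin{prop}\label{prop:upper}
Let $k>0$ and $K=k+1$. Suppose that $M\ge BK$, where $B$ is a sufficiently large absolute constant. Let $f\in S$ satisfy $\|f\|_\infty=1$ and $\|f\|_2^2=1/M$. Then there are $C$, an admissible $\lambda$ and a value $s_0$ such that, with
$$
R=\frac1{20}\min\left(\frac{Y(s_0)}{\sqrt K},\,|C|\right),
$$
the following hold, with implied constants independent of $B$:
\begin{enumerate}
\item[(a)] $M/K\ll R\le s_0$;
\item[(b)] $\sum_\mu|a_\mu|u_\mu(s_0)^{1/2}\ge1-e^{-M}$;
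\item[(c)] $u_\lambda(s_0)\ge\frac14$ and $|4\pi\lambda-k\xi(s_0)|\le2/R$;
\item[(d)] $M\le q\bigl(\int_{Y>Y_*}u_\lambda\,dA\bigr)^{-1}+O(K)$.
\end{enumerate}
If $\Gamma\subseteq\SL(\BZ)$, then $C$ is parabolic.
\end{prop}

\begin{proof}
Choose a point $z_0$, not an elliptic fixed point, at which $y^{k/2}|f|\ge1-e^{-M}$. Put $\rho=1/(2Y_*\sqrt K)$, and let $N$ be the number of elements of $\Gamma$ which move $z_0$ by at most $2\rho$.

In the disc model centred at $z_0$ we have $y^k|f|^2=(1-|w|^2)^k|F(w)|^2$ with $F$ holomorphic. On the ball of radius $\rho$ we have $(1-|w|^2)^k\gg1$, and this ball covers each point of $X$ at most $N$ times. The mean value inequality therefore gives $1\ll KN\|f\|_2^2$, that is, $N\gg M/K$.

These $N$ elements lie in a group with a cyclic subgroup of index at most two, and at least half of them lie in one coset. So some maximal cyclic subgroup $C$ has at least $N/2$ elements which move $z_0$ by at most $4\rho$. Let $s_0$ be the value of $s$ at $z_0$, and put $Y_0=Y(s_0)$. Then (b) holds.

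The images of $z_0$ under these elements are distinct points of the curve $s=s_0$, separated by arc length at least $1/Y_0$. This curve lies on a Euclidean circle or line, so its part within distance $4\rho$ of $z_0$ is an arc of length $O(\rho)$. Hence $N\ll1+\rho Y_0$. Also $N\le2|C|$. Since $N$ is large, we obtain $R\gg M/K$. In particular $R$ is large and $|C|>2$. In $\SL(\BZ)$ elliptic subgroups have $|C|\le3$ and hyperbolic ones have $Y\le1/\ell\le1$, so there $C$ must be parabolic.

By \eqref{eq:xi} we have $|Y'|\le1+2\pi Y_0/|C|$ wherever $Y\le Y_0$. Since $R(1+2\pi Y_0/|C|)<Y_0/2$, the interval $|s-s_0|\le R$ lies in the range of $s$, and $Y\ge Y_0/2$ on it. This completes the proof of (a).

On this interval every admissible $\mu$ satisfies $(\log u_\mu)''=-k/Y^2\ge-1/R^2$. Moreover $(\log u_\mu)'(s_0)=k\xi(s_0)-4\pi\mu$. As $u_\mu(s_0\pm R)\le1$, Taylor's formula gives
\begin{equation}\label{eq:decay}
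u_\mu(s_0)\le\exp\left(\tfrac12-R\,|4\pi\mu-k\xi(s_0)|\right).
\end{equation}
Let $\lambda$ be an admissible exponent nearest to $k\xi(s_0)/4\pi$. All the others are at distance at least $\frac12$ from this number, and $|a_\mu|\le1$. So they contribute $O(e^{-\pi R})$ to (b), and
$$
|a_\lambda|^2u_\lambda(s_0)\ge1-O(e^{-M}+e^{-\pi R})\ge1-O(K/M).
$$
Both factors on the left are at most $1$. Now (c) follows from \eqref{eq:decay}, and (d) follows from Lemma \ref{lem:collar}.
\end{proof}

Let $k\ge2$ and $M\ge BK$. By \eqref{eq:xi} and (c) we have $\xi(s_0)\ll1/R$ and $\xi_\lambda-\xi(s_0)\ll1/(kR)$. Hence
$$
\xi_\lambda^2+\sigma=Y(s_0)^{-2}+\xi_\lambda^2-\xi(s_0)^2\ll\frac1{kR^2}.
$$
Lemma \ref{lem:shape} gives $kI_\lambda\ll1/R$, so $kI_\lambda\le\delta_0$ if $B$ is large enough. By (d) and \eqref{eq:trunc}, the pair in Proposition \ref{prop:upper} satisfies
\begin{equation}\label{eq:upper}
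M\le\frac{c_k}{\eta(C,\lambda)}+O(k).
\end{equation}
The case $M<BK$ being trivial, we conclude that for all $k\ge2$
\begin{equation}\label{eq:upper2}
M\le\frac{c_k}{\eta^*}+O(k),\qquad\text{and}\qquad M\le\frac{c_k}\eta+O(k)\quad\text{if }\Gamma\subseteq\SL(\BZ).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For bounded $k$ the theorem follows from Proposition \ref{prop:lower} and \eqref{eq:upper2}. Let $k$ be large. Then $kI_\mu=k\mu/c_k\le\delta_0$ for every parabolic exponent $\mu\le2$. In particular Proposition \ref{prop:lower} gives
$$
M\ge c_k/\eta-O(ke^{-k}).
$$
This is the required lower bound, and it shows that Proposition \ref{prop:upper} applies.

The resulting $C$ is parabolic, and \eqref{eq:upper} gives $\lambda<2\eta\le\eta+1$. Every admissible exponent of $C$ is at least $\eta$. Hence $\lambda-1$ is not admissible, and $\eta\le\lambda\le1$.

Put $t=4\pi\lambda s_0/k$. By \eqref{eq:phi} we have $u_{\lambda+n}(s_0)=\phi(t(1+n/\lambda))^k$, and (c) forces $t\ge0.99$. Since $\phi(r)\le e^{-0.29r}$ for $r\ge2.97$, we get
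$$
M\sum_{n\ge2}u_{\lambda+n}(s_0)^{1/2}\ll\frac{k^{3/2}}\lambda e^{-0.14k(1+2/\lambda)}\ll e^{-0.4k}.
$$
To the two remaining terms of (b) we apply the Cauchy--Schwarz inequality, the last assertion of Lemma \ref{lem:collar}, and \eqref{eq:trunc}. As $\phi$ decreases on $[1,\infty)$, this yields
\begin{align*}
M&\le\frac{c_k}\lambda u_\lambda(s_0)+\frac{c_k}{\lambda+1}u_{\lambda+1}(s_0)+O(e^{-0.4k})\\
&\le\frac{c_k}\eta\phi(t)^k+c_k\phi(2t)^k+O(e^{-0.4k}).
\end{align*}
Note that $e^{-0.4}<2/e$. If $t\ge1-1/k$, then $\phi(t)\le1$ and $\phi(2t)^k\ll(2/e)^k$, and we are done. If $t<1-1/k$, then $\phi(t)^k\le e^{-1/(2k)}$ and $\phi(2t)^k\le\phi(1.98)^k\le1-e^{-1/(2k)}$. In that case the first two terms add up to at most $c_k/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The first inequality comes from the Riemann--Roch theorem. Let $\mathsf g$ be the genus of the compactification $\overline X$. By the valence formula, a non-zero $f\in S$ has $k\vol X/4\pi$ zeros on $\overline X$, counted in local parameters. The space $f^{-1}S$ is the Riemann--Roch space of an integral divisor. This divisor arises from that of $f$ by removing at most $1-1/m$ at each elliptic point of order $m$, and at most $1$ at each cusp. By the Gauss--Bonnet formula these bounds add up to $\vol X/2\pi+2-2\mathsf g$. Therefore
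$$
\dim S\ge\frac{k-2}{4\pi}\vol X+\mathsf g-1.
$$
Since $2\dim S\ge\dim S+1$, \eqref{eq:M} gives $M\ge(k-2)/(8\pi)$.

Now suppose that $\infty$ is a cusp of width one whose least exponent is $\eta$.

\emph{Step 1: a primitive of the Poincar\'e series.} Put
$$
v_0(z)=2i\,y^{-\epsilon}e(\eta\bar z)\int_0^yr^\epsilon e^{-4\pi\eta r}\,dr .
$$
Then $Dv_0=e(\eta z)$, and $y^{\epsilon/2}|v_0|\ll y^{k/2}$ for $y\le1$. Define
$$
v(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{v_0(\gamma z)}{\nu_-(\gamma,z)},\qquad
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{e(\eta\gamma z)}{\nu(\gamma,z)}.
$$
(The function $y^\epsilon\bar v$ is a harmonic Maass--Poincar\'e series of weight $2-k$; compare \cite{Fay,BF}.) For $k>2$ the Eisenstein series $\sum(\Im\gamma z)^{k/2}$ converges locally uniformly, is $y^{k/2}+o(1)$ at $\infty$, and tends to $0$ at the other cusps \cite[Chapter 3]{Iwa}. Hence both series converge locally uniformly, $P\in S$, and $Dv=P$ in the sense of distributions. Since $D$ is elliptic with analytic coefficients, $v$ is real analytic.

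It also follows that the $\Gamma$-invariant function
$$
T=y^\epsilon|v|^2
$$
tends to $\infty$ at the cusp $\infty$, where $v/v_0\to1$, and tends to $0$ at the other cusps. Put $p=y^{k/2}|P|$, and for $t>0$ put
$$
F(t)=\int_{\{T<t\}\subset X}p^2\,dA,\qquad A(t)=\vol\{T>t\},\qquad J(t)=2\pi\eta-\frac\epsilon2A(t).
$$

\emph{Step 2: an identity on level curves.} For almost all $t$ the set $L_t=\{T=t\}\subset X$ is a compact smooth curve, possibly empty, which contains no elliptic or critical point. Orient it as the boundary of $\{T>t\}$, and let $dl$ be hyperbolic arc length.

The form $\beta=y^\epsilon\bar vP\,dz=\bar v\,\partial(y^\epsilon v)$ is $\Gamma$-invariant. It satisfies $|\beta|=\sqrt T\,p\,dl$ and $d\beta=2ip^2dA$. Apply Stokes' theorem on $\{T<t\}$. The cusps there contribute nothing because $\sqrt T\,p$ is bounded near them. We get
\begin{equation}\label{eq:beta}
\int_{L_t}\beta=-2iF(t).
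\end{equation}
On $\{T>0\}$ consider the smooth invariant form
$$
\vartheta=\frac{\Im(2\beta-\partial T)}T=d\arg v-\frac\epsilon2\,\frac{dx}y,\qquad d\vartheta=-\frac\epsilon2\,dA.
$$
Since $v/v_0\to1$, its integral from $iy$ to $iy+1$ tends to $2\pi\eta$ as $y\to\infty$. Stokes' theorem on $\{T>t\}$ therefore gives $\int_{L_t}\vartheta=J(t)$. Along $L_t$ we have $\Im\partial T=-\frac12|\nabla T|\,dl$. Together with \eqref{eq:beta} this proves
\begin{equation}\label{eq:flux}
\int_{L_t}|\nabla T|\,dl=2tJ(t)+8F(t).
\end{equation}

\emph{Step 3: conclusion.} As $T$ is real analytic and not constant, its critical set and its level sets have measure zero.

Suppose first that $P=0$. Then \eqref{eq:flux} gives $J(t)\ge0$, and letting $t\to0$ we find $\vol X\le4\pi\eta/\epsilon$. Since $S\ne0$, \eqref{eq:M} gives $M\ge\epsilon/(4\pi\eta)$.

Suppose now that $P\ne0$. By the coarea formula $F$ is absolutely continuous, with $F'(t)=\int_{L_t}p^2|\nabla T|^{-1}dl$ almost everywhere. From \eqref{eq:beta}, the Cauchy--Schwarz inequality and \eqref{eq:flux} we obtain
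$$
4F^2\le t\left(\int_{L_t}p\,dl\right)^2\le tF'\,(2tJ+8F).
$$
This says that $JF'\ge-2(F^2/t)'$. Integrate over $[t_1,t_2]$, discard the non-negative boundary term at $t_1$, and let $t_1\to0$ and $t_2\to\infty$. Since $F$ is bounded, we get $\int_0^\infty JF'\,dt\ge0$.

Finally, $F$ increases from $0$ to $\|P\|_2^2$, and $A(t)\ge(\|P\|_2^2-F(t))/\|P\|_\infty^2$. Hence
$$
2\pi\eta\|P\|_2^2\ge\frac\epsilon2\int_0^\infty AF'\,dt\ge\frac\epsilon4\,\frac{\|P\|_2^4}{\|P\|_\infty^2}.
$$
Thus $M\ge\|P\|_\infty^2/\|P\|_2^2\ge\epsilon/(8\pi\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1} and Theorem \ref{thm:3}]
The upper bounds follow from \eqref{eq:upper2}. The lower bound in Corollary \ref{cor:1} follows from Theorem \ref{thm:1} for large $k$, and from Theorem \ref{thm:2} for bounded $k$.

The asymptotic formula in Theorem \ref{thm:3} is the combination of Proposition \ref{prop:lower} and \eqref{eq:upper2}. If $S\ne0$ and $\delta=\min(1,k-2)$, then Theorem \ref{thm:2} gives $M\gg\delta k$. Hence $k+1/(k-2)\ll M/\delta^2$, and the asymptotic formula yields $k+c_k/\eta^*\ll M/\delta^2$.
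\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
For $t<1$ we have $\psi_k'(t)=k\int_t^1r^{k-2}dr$. So $\psi_k$ is non-decreasing and at most $1$, while $\psi_k(t)/t$ is decreasing. In particular $t\ll t'$ implies $\psi_k(t)\ll\psi_k(t')$.

We may assume $M\ge BK$ and apply Proposition \ref{prop:upper}, with $B$ so large that $R\ge4Y_*$. Now $R\asymp\min(Y(s_0),|C|)$. From (c), \eqref{eq:xi} and the table we get $|\lambda|+\ell\ll1/R$. So $\eta(C,\lambda)\ll1/R$ by \eqref{eq:etasmall}.

We claim that for $0<s\le R$
\begin{equation}\label{eq:growth}
2s/\pi\le Y(s)\ll s,\qquad u_\lambda(s)\gg(s/R)^k,
\end{equation}
where in the hyperbolic case we first arrange $s_0\le\pi/(2\ell)$ by reflection. The bounds for $Y$ hold because $\ell R\le\pi/10$. If $C$ is not elliptic, then $s_0\asymp Y(s_0)\asymp R$, and
$$
\frac{u_\lambda(s)}{u_\lambda(s_0)}=\left(\frac{Y(s)}{Y(s_0)}\right)^ke^{4\pi\lambda(s_0-s)}\gg\left(\frac sR\right)^k.
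$$
If $C$ is elliptic, then $u_\lambda$ is proportional to $(1-e^{-2\ell s})^ke^{-2n\ell s}$. The same bound follows from $s\le s_0$, $1-e^{-2\ell s}\gg\ell s$ and $1-e^{-2\ell s_0}\le\min(1,2\ell Y(s_0))\ll\ell R$. As $u_\lambda(s_0)\ge\frac14$, this proves \eqref{eq:growth}.

Put $t=2Y_*/R\le\frac12$. Then $\int_t^1r^{k-2}dr\ge\frac12$, and so
$$
\int_{Y>Y_*}u_\lambda\,dA\gg R^{-k}\int_{2Y_*}^Rs^{k-2}ds=\frac1R\int_t^1r^{k-2}dr\gg\psi_k(t)\gg\psi_k(\eta(C,\lambda)).
$$
The theorem follows from (d), since $\eta(C,\lambda)\ge\eta^*$ always, and $\eta(C,\lambda)\ge\eta$ when $C$ is parabolic.
\end{proof}

It remains to give the examples announced in the introduction. If $f\not\equiv0$ is holomorphic and $y^k|f|^2$ is $\Gamma$-invariant, then $f(\gamma z)/f(z)$ is an automorphy factor of weight $k$, which we call the factor of $f$. As usual $\Delta$ is the discriminant function.

\medskip
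\emph{The error terms as $k\to2$.} Let $\Gamma=\SL(\BZ)$ and $2<k\le3$, and let $\nu$ be $j^2$ times the factor of $\Delta^{(k-2)/12}$. Then $\eta=(k-2)/12$. Division by $\Delta^{(k-2)/12}$ maps $S$ to the modular forms of weight $2$ and level one. So $M=0$, although the main terms in Theorems \ref{thm:1} and \ref{thm:3} are $\gg1/(k-2)$.

\medskip
\emph{The error terms as $k\to\infty$.} Let $k$ be even and $\nu=j^k$. For a fixed compact surface, $c_k/\eta^*$ grows at most like $\sqrt k$, whereas $M\gg k$. This settles Theorem \ref{thm:3}.

For $\Gamma=\SL(\BZ)$ we have, by \cite[Corollary 2]{Ste},
$$
\sum_jy^k|f_j(z)|^2=\frac{k-1}{4\pi}\sum_{\gamma\in\PSL(\BZ)}\left(\frac{2iy}{(\gamma z-\bar z)j(\gamma,z)}\right)^k.
$$
Take $y=k/4\pi$. By Lipschitz's summation formula the translations contribute $c_k\sum_{n\ge1}\phi(n)^k/n$. The other terms contribute
$$
\ll ky\sum_{c\ge1}\sum_{d\in\BZ}\left(\frac2{|cz+d|}\right)^k\ll k^3(8\pi/k)^k.
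$$
Hence $M-c_k\gg k^{3/2}(2/e)^k$ for large $k$.

\medskip
\emph{Theorem \ref{thm:4} is attained.} Let $0<k\le2$ and $0<\eta\le k/8$. On $\Gamma_0(2)$ take the factor of $f=\Delta(z)^a\Delta(2z)^b$, where $a+b=k/12$ and $a+2b=\eta$. The orders of $f$ at the two cusps are $\eta$ and $k/4-\eta\in[\eta,\frac12]$. Since $a$ and $b$ are bounded, taking $y=1/\eta$ gives $\|f\|_\infty^2\gg\eta^{-k}$, and
$$
\|f\|_2^2\ll\int_1^\infty y^{k-2}e^{-4\pi\eta y}\,dy\le\eta^{-k}\psi_k(\eta).
$$
So $M\gg1/\psi_k(\eta)$.

\medskip
The last examples are coverings of a punctured torus. The quotient of $\BH$ by the commutator subgroup of $\PSL(\BZ)$ is $(\BC\smallsetminus\Lambda)/\Lambda$ for a lattice $\Lambda\subset\BC$, which we scale to have covolume $\pi$. For a non-empty discrete $\Lambda$-periodic set $Z$, let $w:\BH\to\BC\smallsetminus Z$ be the universal covering. Let $\Gamma_N$ consist of the lifts of the translations by $N\Lambda$. This group is torsion-free, and its compactified quotient is $\BC/N\Lambda$. For $Z=\Lambda$ we may take it to be a subgroup of the modular group. The derivative $w'$ is a cusp form of weight $2$ for $\Gamma_1$, with no zero in $\BH$ and order $1$ at every cusp.

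\medskip
\emph{No lower bound for $k\le2$.} Take $Z=\Lambda$ and the factor of $f=(w')^{k/2}$ on $\Gamma_N$. Every cusp has $\eta_\tau=k/2$. The quotient of any cusp form by $f$ is holomorphic on $\BC/N\Lambda$, so $S=\BC f$. Hence $M$ is proportional to $N^{-2}$.

\medskip
\emph{The factors $k-2$ and $(k-2)^2$.} Multiplying the Weierstrass $\sigma$-function by a suitable $e^{cw^2}$ gives an entire function $\Theta$, with simple zeros exactly on $\Lambda$, such that $|\Theta(w)|^2e^{-|w|^2}$ is $\Lambda$-periodic. We consider two cases:
$$
r=1,\quad\Phi(w)=\Theta(w);\qquad\qquad r=2,\quad\Phi(w)=\Theta(w-a)\Theta(w+a),
$$
where $a\ne0$ is small. Let $Z$ be the zero set of $\Phi$. For $N\ge2$ put $\epsilon=2/(rN^2)$, $k=2+\epsilon$ and
$$
f=(w')^{k/2}\,\Phi(w)^{-\epsilon/2}\,\Theta(w/N).
$$
With the $\Gamma_1$-invariant function $H=y|w'|e^{r|w|^2/2}/|\Phi(w)|$ we have
$$
y^k|f|^2=(y|w'|)^2H^\epsilon\,|\Theta(w/N)|^2e^{-|w/N|^2},
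$$
which is $\Gamma_N$-invariant. Take the factor of $f$. The function $(w')^{k/2}\Phi(w)^{-\epsilon/2}$ has order $1$ at every cusp, so $f\in S$ and $\eta=1$. The quotient of any cusp form by $f$ is an elliptic function on $\BC/N\Lambda$ with at most one simple pole. Hence $S=\BC f$.

Let $\delta=\dist(w,Z)$. Uniformly in $a$ we have
$$
\delta^2\ll|\Phi(w)|e^{-r|w|^2/2}\ll\delta,\qquad\delta\ll y|w'|\ll\delta^{1/2}.
$$
The second pair of bounds follows from the Schwarz--Pick lemma, on comparing $\BC\smallsetminus Z$ with a disc of radius $\delta$ and with a translate of $\BC\smallsetminus\Lambda$. Thus $1\ll H\ll\delta^{-3/2}$, and $\epsilon\le\frac12$ gives $\|f\|_\infty\ll1$. Since $(y|w'|)^2dA$ is Lebesgue measure in $w$, we also get $\|f\|_2^2\gg N^2$. Therefore
$$
0<M\ll k-2.
$$
For $r=1$ this shows that Corollary \ref{cor:1} is sharp.

For $r=2$ consider the simple closed geodesic of $\BC\smallsetminus Z$ which is homotopic to a small circle around the two points $\pm a$. Its length $\ell$ tends to $0$ with $a$. Along it $dw/d\zeta$ winds once around the origin and $\Phi(w)$ winds twice. So $\kappa\equiv\pm(k/2-\epsilon)\equiv\mp\epsilon/2\pmod1$. For small $a$ this gives $\eta^*\ll k-2$, and hence $M\ll(k-2)^2/\eta^*$. The lower bound in Theorem \ref{thm:3} is therefore sharp as well.

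\begin{thebibliography}{AMM21}

\bibitem[AKP24]{AKP}
A.~Aryasomayajula, J.~Kramer and A.-M. von Pippich.
Sup-norm bounds for Jacobi cusp forms. {\tt arXiv:2404.13625}.

\bibitem[AMM21]{AMM}
H.~Auvray, X.~Ma and G.~Marinescu.
Bergman kernels on punctured Riemann surfaces. {\em Math. Ann.}, 379:951--1002, 2021.

\bibitem[BF04]{BF}
J.~H. Bruinier and J.~Funke.
On two geometric theta lifts. {\em Duke Math. J.}, 125:45--90, 2004.

\bibitem[BL16]{BL}
B.~Berndtsson and L.~Lempert.
A proof of the Ohsawa--Takegoshi theorem with sharp estimates. {\em J. Math. Soc. Japan}, 68:1461--1472, 2016.

\bibitem[B{\l}o14]{Blo}
Z.~B{\l}ocki.
A lower bound for the Bergman kernel and the Bourgain--Milman inequality. In {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 53--63. Springer, 2014.

\bibitem[BP92]{BP}
R.~Benedetti and C.~Petronio.
{\em Lectures on Hyperbolic Geometry}. Springer, 1992.

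\bibitem[BW21]{BW}
M.~Bridgeman and Y.~Wu.
Uniform bounds on harmonic Beltrami differentials and Weil--Petersson curvatures. {\em J. Reine Angew. Math.}, 770:159--181, 2021.

\bibitem[Fay77]{Fay}
J.~D. Fay.
Fourier coefficients of the resolvent for a Fuchsian group. {\em J. Reine Angew. Math.}, 293/294:143--203, 1977.

\bibitem[FJK16]{FJK1}
J.~S. Friedman, J.~Jorgenson and J.~Kramer.
Uniform sup-norm bounds on average for cusp forms of higher weights. In {\em Arbeitstagung Bonn 2013}, Progr. Math. 319, 127--154. Birkh\"auser, 2016.

\bibitem[FJK18]{FJK2}
J.~S. Friedman, J.~Jorgenson and J.~Kramer.
Effective sup-norm bounds on average for cusp forms of even weight. {\tt arXiv:1801.05740}.

\bibitem[H\"or65]{Hor}
L.~H\"ormander.
$L^2$ estimates and existence theorems for the $\bar\partial$ operator. {\em Acta Math.}, 113:89--152, 1965.

\bibitem[Iwa02]{Iwa}
H.~Iwaniec.
{\em Spectral Methods of Automorphic Forms}. Second edition, Amer. Math. Soc., 2002.

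\bibitem[JK04]{JK}
J.~Jorgenson and J.~Kramer.
Bounding the sup-norm of automorphic forms. {\em Geom. Funct. Anal.}, 14:1267--1277, 2004.

\bibitem[Pet41]{Pet}
H.~Petersson.
Einheitliche Begr\"undung der Vollst\"andigkeitss\"atze f\"ur die Poincar\'eschen Reihen von reeller Dimension bei beliebigen Grenzkreisgruppen von erster Art. {\em Abh. Math. Sem. Univ. Hamburg}, 14:22--60, 1941.

\bibitem[Rud05]{Rud}
Z.~Rudnick.
On the asymptotic distribution of zeros of modular forms. {\em Int. Math. Res. Not.}, (34):2059--2074, 2005.

\bibitem[Ste14]{Ste}
R.~S. Steiner.
Uniform bounds on sup-norms of holomorphic forms of real weight. {\tt arXiv:1406.2918}. Statements and numbering are quoted from the version of June 2014.

\bibitem[Sun25]{Sun}
J.~Sun.
On the Bergman kernel of complex hyperbolic manifolds. {\tt arXiv:2511.16240}.

\bibitem[Tia90]{Tia}
G.~Tian.
On a set of polarized K\"ahler metrics on algebraic manifolds. {\em J. Differential Geom.}, 32:99--130, 1990.

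\bibitem[Wol15]{Wol}
S.~A. Wolpert.
Equiboundedness of the Weil--Petersson metric. {\tt arXiv:1503.00768}.

\bibitem[Xia07]{Xia}
H.~Xia.
On $L^\infty$ norms of holomorphic cusp forms. {\em J. Number Theory}, 124:325--327, 2007.

\end{thebibliography}
\end{document}
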